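\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Racah coefficients of a discrete series]{The Racah, $q$-Racah and Bannai-Ito polynomials as the only Racah coefficients of a discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Racah problem is solved for the Clebsch-Gordan series $V_\lambda\otimes V_\mu=\bigoplus_{n\geqslant0}V_{\lambda+\mu+n}$ with no algebra given in advance. The only constraint is the pentagon equation. Its unitary solutions are shown to be the $q$-Racah polynomials with $0<|q|<1$, the Racah polynomials at $q=1$, the Bannai-Ito polynomials at $q=-1$, and anti-diagonal matrices of phases. The complex solutions whose $2\times2$ matrices have no zero entry are also classified. Each of them comes from an addition rule, which is recovered from these $2\times 2$ matrices.
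\end{abstract}

\maketitle

\section*{Introduction}

The positive discrete series of $su(1,1)$, of its quantum deformation and of the parabosonic algebra $sl_{-1}(2)$ \cite{TVZ} share the Clebsch-Gordan series
\begin{equation*}
V_\lambda\otimes V_\mu=V_{\lambda+\mu}\oplus V_{\lambda+\mu+1}\oplus V_{\lambda+\mu+2}\oplus\cdots,
\end{equation*}
but their Racah coefficients differ. The first two algebras lead to the Racah and $q$-Racah polynomials \cite{AW,KR,KV}. For the third, Genest, Vinet and Zhedanov found the Bannai-Ito polynomials \cite{GVZ}, and they later reached the $q$-Racah polynomials of negative base through $osp_q(1|2)$ \cite{GVZq}.

The same three families head a well-known list. By the theorem of Leonard \cite{Leonard}, in the form given by Bannai and Ito \cite{BI} (see also \cite{Ter}), they and their limits are the orthogonal polynomials whose duals are again orthogonal polynomials. Each Racah problem above was solved by starting from a particular algebra and finding such a duality in it. This leaves open whether the agreement between the two lists is a law, or whether some other way of adding representations would produce other functions. We settle this question here.

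Whatever their origin, Racah coefficients obey the pentagon identity of Biedenharn and Elliott \cite{Bie,Ell}. We take this identity as the only axiom. Neither an algebra, nor a braiding, nor a recurrence relation, nor any continuity in the labels is assumed. Our main result (Theorem \ref{thm:unitary}) is that, for labels $\lambda>0$, every unitary solution is of one of four kinds:
\begin{itemize}
\item the Racah polynomials ($q=1$);
\item the $q$-Racah polynomials with $q$ real and $0<|q|<1$;
\item the Bannai-Ito polynomials ($q=-1$);
\item anti-diagonal matrices of phases, to which we attach the value $q=0$.
\end{itemize}
The solutions thus fill the segment $-1\leqslant q\leqslant1$, with $su(1,1)$ at one end and $sl_{-1}(2)$ at the other. We also treat complex solutions and arbitrary semigroups of labels, when the $2\times2$ Racah matrices have no zero entry (Theorem \ref{thm:complex}). In that generality one more family can occur, the Krawtchouk polynomials of the oscillator algebra \cite{CVV}.

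The closest earlier results concern finite-dimensional representations. Fr\"ohlich and Kerler \cite{FK} and Kazhdan and Wenzl \cite{KW} determined the rigid tensor categories with the fusion rules of $SL(2)$ and $SL(N)$. Other groups were treated, under additional hypotheses, in \cite{TW,CEM,MW}. These works rely on a generating object and on its dual. A discrete series has no duals, no unit object and no finite set of generators, and we know of no previous classification for it. Our approach is to solve the pentagon equation one matrix size at a time. The idea that raising and lowering operators are encoded in the first two summands of a tensor product comes from Kazhdan and Lusztig \cite{KL} and Neshveyev and Tuset \cite{NT}. The cocycles that we use to normalize solutions are those of \cite{KW,NY}.

We proceed in five steps. In section 1, we define Racah systems and introduce the polynomials. In section 2, we attach an addition rule to each admissible set of parameters and solve its Racah problem. In section 3, we find all $2\times2$ Racah matrices without zero entries. In section 4, we show that these matrices determine the larger ones and obtain the complex classification. In section 5, we remove all non-vanishing hypotheses in the unitary case. We end with a few consequences and with the cases that remain open.

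\section{Racah systems, sine functions and polynomials}

\subsection{Racah systems}
Let $X$ be a torsion-free abelian group and let $\delta\in X$ be non-zero. The \emph{labels} form a subset $\Lambda$ that generates $X$ and satisfies $\Lambda+\Lambda\subset\Lambda$ and $\Lambda+\delta\subset\Lambda$. The basic example is $X=\R$, $\Lambda=(0,\infty)$, $\delta=1$. The letters $\lambda,\mu,\nu,\xi$ stand for labels, and $j\Lambda$ is the set of sums of $j$ labels. We often use the fact that a function on $\Lambda$ with $f(\mu+\nu)=f(\mu)$ for all $\mu,\nu$ is constant.

Suppose that $V_\lambda\otimes V_\mu=\bigoplus_{n\geqslant0}V_{\lambda+\mu+n\delta}$, and let $t_n$ be an embedding of the $n$th summand. The Racah coefficients are defined by
\begin{equation}\label{def}
(t_k\otimes1)\,t_{n-k}=\sum_{l=0}^{n}R^n_{k,l}(\lambda,\mu,\nu)\,(1\otimes t_l)\,t_{n-l},\qquad 0\leqslant k\leqslant n,
\end{equation}
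where both sides map $V_{\lambda+\mu+\nu+n\delta}$ to $V_\lambda\otimes V_\mu\otimes V_\nu$. We call $n$ the \emph{level}, $k$ the row and $l$ the column. Entries whose indices are out of range are zero. The two ways of recoupling four factors give the \emph{pentagon equation}
\begin{multline}\label{pentagon}
R^{k_2+k_3}_{k_2,l_3}(\lambda+\mu+k_1\delta,\nu,\xi)\;R^{n-l_3}_{k_1,l_2}(\lambda,\mu,\nu+\xi+l_3\delta)\\
=\sum_{m\geqslant0}R^{k_1+k_2}_{k_1,m}(\lambda,\mu,\nu)\;R^{n-m}_{k_1+k_2-m,\,l_2+l_3-m}(\lambda,\mu+\nu+m\delta,\xi)\;R^{l_2+l_3}_{m,l_3}(\mu,\nu,\xi),
\end{multline}
for non-negative integers with $k_1+k_2+k_3=l_1+l_2+l_3=n$. We refer to this instance as $(k_1,k_2,k_3\,|\,l_1,l_2,l_3)$.

A \emph{Racah system} is any family of invertible complex matrices $R^n(\lambda,\mu,\nu)$ of size $n+1$ that satisfies \eqref{pentagon}. It is \emph{unitary} if all the matrices are unitary. If $R$ is a Racah system, so is its \emph{reflection} $R^n_{l,k}(\nu,\mu,\lambda)$.

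Two operations change only the normalization of a system. A \emph{gauge transformation} rescales each $t_n$ by a number $g_n(\lambda,\mu)\neq0$, and multiplies $R^n_{k,l}$ by
\begin{equation}\label{gauge}
\frac{g_k(\lambda,\mu)\,g_{n-k}(\lambda+\mu+k\delta,\nu)}{g_l(\mu,\nu)\,g_{n-l}(\lambda,\mu+\nu+l\delta)}.
\end{equation}
A \emph{twist} multiplies every $R^n(\lambda,\mu,\nu)$ by the value of a $\C^*$-valued $3$-cocycle of $X/\Z\delta$. Systems related by these operations are called \emph{equivalent}. Their matrices differ by non-zero factors attached to the rows and columns.

Here is an example. Let $r:X\to\C^*$ be a character with $r(\delta)=1$, and choose $m:X\to\Z$ with $m(\mu+\delta)=m(\mu)+1$. The gauge transformation $g_n=r(\lambda)^{-m(\mu)}$, followed by the twist by $r(\lambda)^{m(\mu)+m(\nu)-m(\mu+\nu)}$, gives the equivalence
\begin{equation}\label{character}
R^n_{k,l}(\lambda,\mu,\nu)\longmapsto r(\lambda)^l\,R^n_{k,l}(\lambda,\mu,\nu).
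\end{equation}

Nothing is lost by taking $X$ torsion-free. A system labelled by any abelian group can be pulled back to a free abelian group, and its matrices are unchanged. This applies to the labels $(\epsilon,\mu+1/2)\in\{\pm1\}\times\R$ of $sl_{-1}(2)$, for which $\delta=(-1,1)$.

\subsection{Sine functions}
By a \emph{sine function} we mean a non-zero function on $X$ of one of the forms
\begin{equation*}
\psi=\text{const}\cdot(\chi^+-\chi^-)\quad\text{(multiplicative)},\qquad\psi=\chi\,\ell\quad\text{(additive)},
\end{equation*}
where $\chi^\pm,\chi$ are characters and $\ell:X\to\C$ is additive. In the second case we put $\chi^\pm=\chi$. In both cases $\psi(0)=0$ and
\begin{equation}\label{sine}
\psi(\lambda+\mu)=\psi(\lambda)\chi^+(\mu)+\chi^-(\lambda)\psi(\mu).
\end{equation}
Suppose that $\psi$ has no zero on $\Lambda$. We set $\zeta=\chi^+/\psi$ and
\begin{equation}\label{w}
w(\mu,\nu)=\zeta(\mu+\nu)-\zeta(\mu)=-\frac{\chi^+(\mu)\chi^-(\mu)\psi(\nu)}{\psi(\mu)\psi(\mu+\nu)}\neq0 .
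\end{equation}
Similarly, $\psi/\chi^-$ takes different values at $\mu$ and $\mu+\nu$, and so takes infinitely many values on $\Lambda$. We also set
\begin{equation}
\gamma_n(\lambda)=\psi(\lambda)+\psi(\lambda+\delta)+\cdots+\psi(\lambda+(n-1)\delta),\qquad\gamma_0=0 .
\end{equation}

A sine function is \emph{admissible} if it has no zero on $\Lambda$, if $\chi^+(\delta)\chi^-(\delta)=1$, and if no $\gamma_n$ with $n\geqslant1$ vanishes identically. We then write $q=\chi^+(\delta)$. In the multiplicative case, $\gamma_n(\lambda)$ is a constant multiple of
\[
(1+q+\cdots+q^{n-1})\bigl(\chi^+(\lambda)-q^{1-n}\chi^-(\lambda)\bigr).
\]
In the additive case $q=\pm1$. If $q=1$, then $\gamma_n(\lambda)=\frac n2\chi(\lambda)\ell(2\lambda+(n-1)\delta)$. If $q=-1$, then $\gamma_n(\lambda)$ equals $\frac12\chi(\lambda)\ell(2\lambda+(n-1)\delta)$ for $n$ odd and $-\frac n2\chi(\lambda)\ell(\delta)$ for $n$ even. The admissible functions therefore fall into four classes:
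\begin{enumerate}
\item[(i)] $\psi$ is multiplicative and $q$ is not a root of unity;
\item[(ii)] $\psi$ is additive, $q=1$ and $\ell(\delta)\neq0$;
\item[(iii)] $\psi$ is additive, $q=-1$ and $\ell(\delta)\neq0$;
\item[(iv)] $q=1$ and $\psi(\delta)=0$.
\end{enumerate}
Since $\psi(2\lambda+(n-1)\delta)\neq0$, the same formulas show that for admissible $\psi$ one has $\gamma_n(\lambda)\neq0$ for all $n\geqslant1$ and all labels $\lambda$.

\subsection{The polynomials}
To an admissible $\psi$ we attach matrices $P^n_{k,l}(\lambda,\mu,\nu)$. In class (i), let $A,B,C$ be the values of $\chi^+/\chi^-$ at $\lambda,\mu,\nu$. We take the $q$-Racah polynomials
\begin{equation}\label{qRacah}
P^n_{k,l}={}_4\phi_3\left(\begin{matrix}q^{-k},\;q^{k-1}AB,\;q^{-l},\;q^{l-1}BC\\ B,\;q^{-n},\;q^{n-1}ABC\end{matrix};q,q\right).
\end{equation}
In classes (ii) and (iii), we normalize $\ell(\delta)=2$ and let $\tau\to0$ in \eqref{qRacah} with
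\begin{equation}\label{limit}
q=\pm e^{\tau},\qquad A=e^{\tau\ell(\lambda)},\qquad B=e^{\tau\ell(\mu)},\qquad C=e^{\tau\ell(\nu)}.
\end{equation}
The upper sign gives the Racah polynomials. The lower sign gives the Bannai-Ito polynomials, which were defined by such a limit in \cite{BI}. In class (iv), the limit $q\to1$ at fixed $A,B,C$ gives the Krawtchouk polynomials $P^n_{k,l}={}_2F_1(-k,-l;-n;1/D)$, where
\begin{equation}\label{D}
D(\lambda,\mu,\nu)=\frac{\psi(\lambda+\mu+\nu)\,\psi(\mu)}{\psi(\lambda+\mu)\,\psi(\mu+\nu)}.
\end{equation}
The same expression is used when $\psi$ is additive and $\ell(\delta)=0$. In every class, the first row and the first column of $P^n$ consist of ones.

\section{The Racah problem for an admissible sine function}

Let $\psi$ be admissible. Consider $X$-graded vector spaces with operators $F$ and $E$ of degrees $\delta$ and $-\delta$ such that
\begin{equation}\label{algebra}
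[E,F]=\psi(\beta)\quad\text{on the subspace of degree }\beta .
\end{equation}
Let $K^\pm$ act on that subspace by $\chi^\pm(\beta)$. On a tensor product, define
\begin{equation}\label{coproduct}
F=F\otimes1+K^-\otimes F,\qquad E=E\otimes K^++1\otimes E .
\end{equation}
This addition rule is associative. It preserves \eqref{algebra} by \eqref{sine}, the cross terms cancelling because $\chi^+(\delta)\chi^-(\delta)=1$. The algebra $sl_{-1}(2)$ of \cite{TVZ,GVZ} is obtained with $F=J_+R$, $E=J_-$, $K^\pm=R$ and $\psi=2J_0R$, where $R$ is its involution. It belongs to class (iii).

Let $V_\lambda$ have a basis $v_k$ of degree $\lambda+k\delta$, $k\geqslant0$, with
\[
Fv_k=v_{k+1},\qquad Ev_k=\gamma_k(\lambda)v_{k-1}.
\]
It is irreducible because $\gamma_k(\lambda)\neq0$ for $k\geqslant1$. For the same reason, $E$ has a one-dimensional kernel in each degree $\lambda+\mu+n\delta$ of $V_\lambda\otimes V_\mu$. The vectors in these kernels generate non-isomorphic irreducible submodules $V_{\lambda+\mu+n\delta}$, which exhaust the tensor product by a count of dimensions. We normalize $t_n$ so that $v_n\otimes v_0$ has coefficient $1$ in $t_nv_0$. Formula \eqref{def} now defines a Racah system, which we call $R_\psi$.

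Comparing the coefficients of $v_n\otimes v_0\otimes v_0$ in \eqref{def} gives $R^n_{k,0}=1$. Moreover $t_1v_0=v_1\otimes v_0-\psi(\lambda)\zeta(\mu)\,v_0\otimes v_1$, and the coefficients of $v_0\otimes v_1\otimes v_0$ give
\begin{equation}\label{standard}
R^0=1,\qquad R^1=\begin{pmatrix}1&b\\1&d\end{pmatrix},\qquad b=\frac{\psi(\lambda+\mu+\nu)}{\psi(\mu+\nu)},\qquad d=b-\frac{\psi(\lambda+\mu)}{\psi(\mu)}.
\end{equation}
Note that $d=\psi(\lambda)w(\mu,\nu)$. At all levels, one has
\begin{equation}\label{RP}
R^n_{k,l}=R^n_{0,l}\,P^n_{k,l},\qquad R^n_{0,l}\neq0 .
\end{equation}

To see this, take first $0<q<1$, $\delta=1$ and $\chi^\pm(\lambda)=q^{\pm\lambda}$ with $\lambda>0$. Then $V_\lambda$ is the positive discrete series of quantum $su(1,1)$. Its Racah coefficients are known to equal \eqref{qRacah} up to row and column factors \cite{KV}, which is \eqref{RP}. Next, replace $\chi^\pm$ by $r\chi^\pm$ with $r(\delta)=1$. This amounts to multiplying $v_i\otimes v_j\in V_\lambda\otimes V_\mu$ by $r(\lambda)^j$, and its effect on $R_\psi$ is \eqref{character}. Both sides of the identity in \eqref{RP} are rational in $q$ and the values of $\chi^\pm$, so the identity holds throughout class (i). For fixed labels and level, the matrix $R^n$ depends continuously on the parameters as long as the relevant $\gamma_j$ are non-zero. The other classes follow by the limits of section 1.3, an additive $\psi$ being the limit of $(\chi e^{\tau\ell/2}-\chi e^{-\tau\ell/2})/\tau$. Finally $R^n_{0,l}\neq0$ because $R^n$ is invertible.

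\section{The $2\times2$ Racah matrices}

We now start from an arbitrary Racah system and write
\[
R^0=\omega,\qquad R^1=\omega\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
For a function $h$ of three labels, we use the abbreviations
\begin{gather*}
h_0=h(\mu,\nu,\xi),\qquad h_1=h(\lambda+\mu,\nu,\xi),\qquad h_2=h(\lambda,\mu+\nu,\xi),\\
h_3=h(\lambda,\mu,\nu+\xi),\qquad h_4=h(\lambda,\mu,\nu).
\end{gather*}
At level $0$ the pentagon equation says that $\omega$ is a $3$-cocycle, $\omega_1\omega_3=\omega_4\omega_2\omega_0$. Let
\[
u_1=\frac{\omega(\lambda+\mu+\delta,\nu,\xi)}{\omega_1},\quad u_2=\frac{\omega(\lambda,\mu+\nu+\delta,\xi)}{\omega_2},\quad u_3=\frac{\omega(\lambda,\mu,\nu+\xi+\delta)}{\omega_3}.
\]
The nine equations of level $1$ are
\begin{subequations}\label{one}
\begin{align}
u_1c_3&=c_4c_2,\label{e1}\\
c_1a_3&=a_4c_2,\label{e2}\\
a_1a_3&=a_2,\label{e3}\\
a_1b_3&=b_2a_0,\label{e4}\\
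u_3b_1&=b_2b_0,\label{e5}\\
c_1b_3&=a_4d_2a_0+u_2b_4c_0,\label{e6}\\
u_1d_3&=c_4d_2a_0+u_2d_4c_0,\label{e7}\\
u_3d_1&=a_4d_2b_0+u_2b_4d_0,\label{e8}\\
0&=c_4d_2b_0+u_2d_4d_0.\label{e9}
\end{align}
\end{subequations}

\begin{proposition}\label{prop:one}
If $a,b,c,d$ never vanish, the system is equivalent to one whose levels $0$ and $1$ are given by \eqref{standard}, for a sine function $\psi$ without zeros on $\Lambda$. Only the equations of levels $0$ and $1$ are needed.
\end{proposition}

\begin{proof}
We first record an elementary fact. If $f:\Lambda^2\to\C^*$ satisfies
\begin{equation}\label{cocycle}
f(\mu,\nu)f(\mu+\nu,\xi)=f(\mu,\nu+\xi),
\end{equation}
then $f(\mu,\nu)=\varphi(\mu+\nu)/\varphi(\mu)$, where $\varphi(\mu)=f(\mu_0,\mu)/f(\mu,\mu_0)$ for any fixed label $\mu_0$.

\emph{Step 1: the level $0$.} The semigroup $\Lambda$ and the group $X$ have the same cohomology with coefficients in $\C^*$ \cite[Ch.~X, Prop.~4.1]{CE}. For an abelian group $Y$, the natural map $\bigwedge^3Y\to H_3(Y,\Z)$ is injective, and it is bijective when $Y$ is torsion-free \cite[Ch.~V, Thm.~6.4]{Brown}. Hence the class of $\omega$ is determined by its antisymmetrization $\mathrm{Alt}\,\omega:\bigwedge^3X\to\C^*$. Since $\bigwedge^3X$ embeds in $X^{\otimes3}$ and $\C^*$ is divisible, we may choose $g_0$ so that $\omega$ is a character in each of its arguments. Put
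\[
x(\mu,\nu)=\omega(\delta,\mu,\nu),\qquad y(\mu,\nu)=\omega(\mu,\delta,\nu),\qquad z(\mu,\nu)=\omega(\mu,\nu,\delta).
\]
Then $u_1=x(\nu,\xi)$, $u_2=y(\lambda,\xi)$ and $u_3=z(\lambda,\mu)$.

\emph{Step 2: reduction to one function.} By \eqref{e1}, $c(\lambda,\mu,\nu)/x(\mu,\nu)$ satisfies \eqref{cocycle} for each $\lambda$. A choice of $g_1$ therefore gives $c=x(\mu,\nu)$. By \eqref{e2}, $a(\lambda,\mu,\nu)x(\lambda,\mu)/x(\mu,\nu)$ is independent of $\nu$, and by \eqref{e3} it satisfies \eqref{cocycle} in $(\lambda,\mu)$. A further $g_1$, depending only on its first argument, gives $a=x(\mu,\nu)/x(\lambda,\mu)$.

Equations \eqref{e4}, \eqref{e6} and \eqref{e7} now read
\[
b_3=x(\lambda,\nu)b_2,\qquad x(\lambda,\mu)\bigl(b_3-y(\lambda,\xi)b_4\bigr)=d_2=d_3-y(\lambda,\xi)d_4 .
\]
It follows that $e(\lambda,\mu)=\bigl(x(\lambda,\mu)b_4-d_4\bigr)/y(\lambda,\nu)$ does not depend on $\nu$, and that
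\[
b=\frac{e(\lambda,\mu+\nu)}{x(\lambda,\mu)},\qquad d=e(\lambda,\mu+\nu)-y(\lambda,\nu)\,e(\lambda,\mu).
\]
The function $e$ never vanishes, since $R^1$ is invertible. Substituting in \eqref{e5} and \eqref{e8} and subtracting, we find
\[
e(\lambda,\mu+\nu)\,e(\mu,\nu)=(xz)(\lambda,\mu)\,e(\lambda+\mu,\nu).
\]
By \eqref{cocycle}, $e(\lambda,\mu)=(xz)(\lambda,\mu)\psi(\lambda+\mu)/\psi(\mu)$ for some $\psi:\Lambda\to\C^*$. With $\Omega=xz/y$, this gives
\begin{align*}
d&=\frac{(xz)(\lambda,\mu)\,y(\lambda,\nu)\,N(\lambda,\mu,\nu)}{\psi(\mu)\psi(\mu+\nu)},\\
N(\lambda,\mu,\nu)&=\Omega(\lambda,\nu)\psi(\lambda+\mu+\nu)\psi(\mu)-\psi(\lambda+\mu)\psi(\mu+\nu).
\end{align*}
In particular $N$ never vanishes.

\emph{Step 3: a two-dimensional space.} Define functions of $\lambda$ by $\psi_\mu(\lambda)=\Omega(\lambda,\mu)\psi(\lambda+\mu)$. Then
\[
\Omega(\lambda,\mu)N(\lambda,\mu,\nu)=\psi(\mu)\,\psi_{\mu+\nu}(\lambda)-\psi(\mu+\nu)\,\psi_\mu(\lambda).
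\]
Equation \eqref{e9} says that this function of $\lambda$ changes by a constant factor when $(\mu,\nu)$ is replaced by $(\mu+\nu,\xi)$. All these functions are thus proportional to one another, and the $\psi_\mu$ span a space $\mathcal U$ of dimension at most $2$. The determinant of the values of $\psi_\mu$ and $\psi_{\mu+\nu}$ at $\mu'$ and $\mu'+\lambda$ is a non-zero multiple of $N(\lambda,\mu'+\mu,\nu)$. So $\psi_\mu,\psi_{\mu+\nu}$ always form a basis of $\mathcal U$.

The operator $(\rho_\nu f)(\lambda)=\Omega(\lambda,\nu)f(\lambda+\nu)$ sends $\psi_\mu$ to a non-zero multiple of $\psi_{\mu+\nu}$. On $\mathcal U$ it is therefore invertible and not a scalar. One has $\rho_\nu\rho_{\nu'}=\Omega(\nu,\nu')\rho_{\nu+\nu'}$, and determinants show that $\rho_\nu$ and $\rho_{\nu'}$ commute or anticommute. If they anticommuted, $\rho_\nu^2$ would be a scalar, and so would $\rho_{2\nu}$. Hence they commute, and $\Omega$ is symmetric.

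Since $\mathrm{Alt}\,\omega(\delta,\nu,\nu')=\Omega(\nu,\nu')/\Omega(\nu',\nu)$, the function $\mathrm{Alt}\,\omega$ factors through $X/\Z\delta$. By the facts recalled in Step 1, it is the antisymmetrization of a $3$-cocycle of $X/\Z\delta$. After a twist and a gauge transformation we thus have $\omega=1$. We repeat Steps 2 and 3 with $x=y=z=1$. This yields \eqref{standard}, and it remains to identify $\psi$.

\emph{Step 4: the function $\psi$.} The translations $\rho_\nu$ now extend to a representation of $X$ on $\mathcal U$. It is a sum of two distinct characters or a non-split extension of a character by itself. So on $2\Lambda$, $\psi$ agrees with a function
\[
\hat\psi=\alpha\chi^++\beta\chi^-\qquad\text{or}\qquad\hat\psi=\chi\,(\alpha+\ell).
\]
Let $\varphi$ be $\chi^+-\chi^-$ or $\chi\ell$, respectively. For $\mu\in2\Lambda$, expansion gives
\[
N(\lambda,\mu,\nu)=\kappa\,\chi^+(\mu)\chi^-(\mu)\,\varphi(\lambda)\varphi(\nu),
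\]
with a constant $\kappa\neq0$. Equation \eqref{e9} reads $N_2\,\psi(\mu)\psi(\nu)=-N_4N_0$. For $\mu,\nu\in2\Lambda$ it becomes $\hat\psi(\mu)\hat\psi(\nu)=-\kappa\,\varphi(\mu)\varphi(\nu)$, so $\hat\psi$ is a multiple of $\varphi$.

Finally let $\mu$ be any label. By Step 3, the function
\[
N(\lambda,\mu,\nu)=\hat\psi(\lambda+\mu+\nu)\psi(\mu)-\hat\psi(\lambda+\mu)\hat\psi(\mu+\nu)
\]
of $\lambda$ is proportional to $\varphi(\lambda)$. This is a linear relation between $\chi^+$ and $\chi^-$, or between $\chi$ and $\chi\ell$, so it persists on all of $X$. Setting $\lambda=0$ gives $\psi(\mu)=\hat\psi(\mu)$.
\end{proof}

\section{The higher levels and the classification}

In this section, levels $0$ and $1$ are given by \eqref{standard}. We do not yet know that $\psi$ is admissible.

\subsection{The first two columns}
We shall repeatedly use the instance $(n,0,0\,|\,n-j,j-1,1)$ with $1\leqslant j\leqslant n$. Its left side vanishes, so it reads
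\begin{equation}\label{last}
\sum_{m=0}^{j}R^n_{n,m}(\lambda,\mu,\nu)\,R^{n-m}_{n-m,j-m}(\lambda,\mu+\nu+m\delta,\xi)\,R^j_{m,1}(\mu,\nu,\xi)=0 .
\end{equation}

\begin{lemma}\label{lem:columns}
Suppose that $\gamma_1,\dots,\gamma_n$ have no zero on $\Lambda$. After a gauge transformation of the levels $2,\dots,n$, one has for $k\leqslant j\leqslant n$ and $j\geqslant 1$
\begin{equation}\label{columns}
R^j_{k,0}=1,\qquad R^j_{k,1}=\frac{\gamma_j(\lambda+\mu+\nu)}{\psi(\mu+\nu)}-\frac{\gamma_k(\lambda+\mu)}{\psi(\mu)} .
\end{equation}
In particular $R^j_{j,1}=\gamma_j(\lambda)w(\mu,\nu)$.
\end{lemma}

\begin{proof}
The case $n=1$ is \eqref{standard}. Let $n\geqslant2$ and assume \eqref{columns} below level $n$. Put $\beta=\lambda+(n-1)\delta$ and
\[
K=R^n_{n-1,1},\qquad Y=R^n_{n-1,0}(\lambda,\mu,\nu)\,R^n_{n,1}(\lambda,\mu+\nu,\xi).
\]
The four instances of \eqref{pentagon} in which both triples are $(n-1,0,1)$ or $(n-1,1,0)$ are
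\begin{align*}
b(\beta+\mu,\nu,\xi)&=K_2b_0+\gamma_{n-1}(\lambda)w(\mu,\nu)d_0,& K_3&=K_2+\gamma_{n-1}(\lambda)w(\mu,\nu),\\
d(\beta+\mu,\nu,\xi)&=Yb_0+K_4d_0,& K_3&=Y+K_4 .
\end{align*}
As $b_0\neq0$ and $b_0\neq d_0$, they have a unique solution $K_2,K_3,K_4,Y$. Using \eqref{one}, one checks that this solution is
\begin{equation}\label{KY}
K(\lambda,\mu,\nu)=b(\beta,\mu,\nu)+\gamma_{n-1}(\lambda)w(\mu,\nu),\qquad Y=\gamma_n(\lambda)\,w(\mu+\nu,\xi).
\end{equation}
So far we have not used that $\gamma_n\neq0$.

Write $f_k=R^n_{k,0}$. Since $Y\neq0$, the entry $f_{n-1}(\lambda,\mu,\nu)$ is non-zero and depends only on $\lambda$ and $\mu+\nu$. We choose $g_n(\lambda,\mu)$ for $\mu\in2\Lambda$ so that $f_{n-1}=1$. Then $R^n_{n,1}=\gamma_n(\lambda)w(\mu,\nu)$ for $\mu\in2\Lambda$. The instance $(k_1,k_2,k_3\,|\,n,0,0)$ is
\begin{multline}\label{first}
R^{k_2+k_3}_{k_2,0}(\lambda+\mu+k_1\delta,\nu,\xi)\,f_{k_1}(\lambda,\mu,\nu+\xi)\\
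=R^{k_1+k_2}_{k_1,0}(\lambda,\mu,\nu)\,f_{k_1+k_2}(\lambda,\mu+\nu,\xi).
\end{multline}
The triple $(n-1,1,0)$ shows that $f_n(\lambda,\mu,\nu)=1$ for $\mu\in2\Lambda$. The triple $(n,0,0)$ then shows that $f_n$ is independent of $\nu$.

Suppose that $f_n(\lambda,\mu,\nu)=0$, and take $\nu\in2\Lambda$. In \eqref{last}, the entry $R^n_{n,j}(\lambda,\mu,\nu)$ has the non-zero coefficient $\gamma_j(\mu)w(\nu,\xi)$. By induction on $j$, the whole last row of $R^n(\lambda,\mu,\nu)$ vanishes, which is impossible. We can therefore choose $g_n(\lambda,\mu)$ for $\mu\notin2\Lambda$ so that $f_n=1$ everywhere. For $0<k<n$, the triples $(k,n-k,0)$ and $(k,n-1-k,1)$ in \eqref{first} give $f_k=1$. The triples $(0,1,n-1)$ and $(0,n,0)$ give $f_0=1$.

Equation \eqref{last} with $j=1$, compared with \eqref{e9}, now gives $R^n_{n,1}=\gamma_n(\lambda)w(\mu,\nu)$ for all labels. The instances $(k,n-k,0\,|\,n-l,l,0)$ and, for $k<n$, $(k,n-1-k,1\,|\,n-l,l,0)$ take the form
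\begin{align}
R^n_{k,l}(\lambda,\mu,\nu+\xi)&=\sum_{m=0}^{l}R^n_{k,m}(\lambda,\mu,\nu)\,R^{n-m}_{n-m,l-m}(\lambda,\mu+\nu+m\delta,\xi),\label{add0}\\
R^n_{k,l}(\lambda,\mu,\nu+\xi)&=\sum_{m=0}^{l}R^{n-1}_{k,m}(\lambda,\mu,\nu)\,R^{n-m}_{n-1-m,l-m}(\lambda,\mu+\nu+m\delta,\xi).\label{add1}
\end{align}
For $l=1$, their difference and \eqref{KY} give $R^n_{k,1}=R^{n-1}_{k,1}+b(\beta,\mu,\nu)$. This is \eqref{columns} at level $n$.
\end{proof}

In the gauge of Lemma \ref{lem:columns}, the instance $(0,0,n\,|\,n-l,l-1,1)$ is a recurrence for the first row:
\begin{equation}\label{row}
R^n_{0,l}(\lambda,\mu+\nu,\xi)=\frac{\gamma_n(\lambda+\mu+\nu+\xi)}{\gamma_l(\mu+\nu+\xi)}\,R^{n-1}_{0,l-1}(\lambda,\mu,\nu+\xi+\delta).
\end{equation}

\subsection{The remaining columns}

\begin{lemma}\label{lem:unique}
Suppose that no $\gamma_n$, $n\geqslant1$, has a zero on $\Lambda$. Two Racah systems that satisfy \eqref{standard} and \eqref{columns} with the same $\psi$ are equal.
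\end{lemma}

\begin{proof}
Let $2\leqslant l\leqslant n$. Assume that the systems agree below level $n$, and in the columns $0,\dots,l-1$ of level $n$. Let $\Delta_k$ be the difference between their entries $R^n_{k,l}$. Subtracting \eqref{add1} from \eqref{add0}, we get for $k<n$
\begin{equation}\label{Delta}
\Delta_k(\lambda,\mu,\nu)=\Delta_{n-1}(\lambda,\mu+\nu,\xi)-\Delta_n(\lambda,\mu+\nu,\xi).
\end{equation}
Thus $\Delta_0=\Delta_1=\dots=\Delta_{n-1}$. By \eqref{row}, these vanish when the middle label lies in $2\Lambda$. So \eqref{Delta} reduces to $\Delta_0(\lambda,\mu,\nu)=-\Delta_n(\lambda,\mu+\nu,\xi)$, and $\Delta_n$ vanishes when the middle label lies in $3\Lambda$.

By \eqref{last} with $j=l$, $\Delta_n(\lambda,\mu,\nu)$ is a multiple of $\Delta_n(\lambda,\mu+\nu,\xi)$. Applying this twice gives $\Delta_n=0$ for all labels. Then $\Delta_0=0$ as well.
\end{proof}

\subsection{The base $q$}
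The equations of level $1$ place no restriction on the numbers $s^\pm=\chi^\pm(\delta)$. We now show that the next two levels do.

\begin{lemma}\label{lem:base}
If no $\gamma_n$, $n\geqslant1$, vanishes identically, then $s^+s^-=1$.
\end{lemma}

\begin{proof}
Put $u=\psi(\lambda)$ and $v=\chi^-(\lambda)$. By \eqref{sine}, each $\gamma_j(\lambda+t)$ is a linear form in $(u,v)$. If $\gamma_j$ vanishes at a label $\lambda_0$, it has no zero on $\lambda_0+\Lambda$, because the ratio $u/v$ changes. Replacing $\Lambda$ by such subsets, we may assume that $\gamma_2$ and $\gamma_3$ have no zero. We use the gauge of Lemma \ref{lem:columns} up to level $3$, and $n\leqslant3$ in what follows.

The instances $(n,0,0\,|\,0,n-j,j)$, $0\leqslant j\leqslant n$, say that the row vector with entries
\[
R^n_{n,m}(\lambda,\mu,\nu)\,R^{n-m}_{n-m,n-m}(\lambda,\mu+\nu+m\delta,\xi),\qquad 0\leqslant m\leqslant n,
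\]
equals $R^n_{n,n}(\lambda,\mu,\nu+\xi)$ times the first row of $R^n(\mu,\nu,\xi)^{-1}$. The entry $m=1$ and induction on $n$ give
\begin{equation}\label{corner}
R^n_{n,n}(\lambda,t,\xi)=\gamma_1(\lambda)\cdots\gamma_n(\lambda)\,G_n(t,\xi),\qquad\xi\in n\Lambda,
\end{equation}
where $G_n$ is non-zero and independent of $\lambda$.

Take $\mu,\xi\in3\Lambda$ and put $t=\mu+\nu$, $T=t+\xi$. By \eqref{row},
\[
R^n_{0,l}(\lambda,\mu,\nu)=\prod_{i=0}^{l-1}\frac{\gamma_{n-i}(\lambda+t+i\delta)}{\gamma_{l-i}(t+i\delta)} .
\]
Equation \eqref{add0} with $k=0$ and $l=n$ becomes
\begin{equation}\label{test}
\prod_{i=0}^{n-1}\frac{\gamma_{n-i}(\lambda+T+i\delta)}{\gamma_{n-i}(T+i\delta)}=\sum_{m=0}^{n}R^n_{0,m}(\lambda,\mu,\nu)\,\gamma_1(\lambda)\cdots\gamma_{n-m}(\lambda)\,G_{n-m}(t+m\delta,\xi),
\end{equation}
with $G_0=1$ and $G_1=w$. Both sides are forms of degree $n$ in $(u,v)$. Since $u/v$ takes infinitely many values, \eqref{test} holds for arbitrary complex $u$ and $v$. With $B_t=\psi(\lambda+t+\delta)/\psi(t+\delta)$, the case $n=2$ is
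\begin{equation}\label{test2}
\psi(\lambda)\gamma_2(\lambda)G_2(t,\xi)=B_T\frac{\gamma_2(\lambda+T)}{\gamma_2(T)}-B_t\frac{\gamma_2(\lambda+t)}{\gamma_2(t)}-(B_T-B_t)\frac{\gamma_2(\lambda+t)}{\psi(t)} .
\end{equation}

Suppose first that $\psi(\delta)=0$. Then $s^+=s^-=s$, $\gamma_2=(1+s)\psi$ and $B_t=v+u\zeta(t)$. The left side of \eqref{test2} is a multiple of $u^2$ and the right side is $(B_T-B_t)(B_T-sB_t)$. Hence $s=1$.

Suppose now that $\psi(\delta)\neq0$. Substitute $(u,v)=(\psi(\delta),-1-s^+)$, which makes $\gamma_2(\lambda)$ zero. By \eqref{sine}, this gives
\[
\gamma_2(\lambda+t)=-(1+s^+)(1+s^-)\psi(t),\qquad\frac{\psi(\lambda+t+\delta)}{\gamma_2(t)}=-1+\frac{1-s^+s^-}{\psi(\delta)\zeta(t)+1+s^-}.
\]
Equation \eqref{test2} then says that $(1+s^+)(1+s^-)$ times the last expression has the same value at $t$ and $T$. As $\zeta(t)\neq\zeta(T)$, we obtain
\[
(1+s^+)(1+s^-)(1-s^+s^-)=0 .
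\]

Up to exchanging $\chi^+$ and $\chi^-$, the only case left to exclude is $\psi=\chi^+-\chi^-$ with $s^+=-1$ and $s^-=s\neq-1$. Here $\gamma_2=-(1+s)\chi^-$ and $\gamma_3=\chi^+-\rho\chi^-$, where $\rho=1+s+s^2$. By \eqref{test2}, for fixed $t$ the function $G_2(t,\xi)$ is a constant multiple of $\zeta(T+\delta)-\zeta(t+\delta)$. Put $A=\chi^+(T)/\chi^-(T)$, so that $\zeta(T+2\delta)=A/(A-s^2)$. In \eqref{test} with $n=3$, substitute $\chi^+(\lambda)=\rho$ and $\chi^-(\lambda)=1$. The term $m=0$ vanishes, and we are left with
\[
\frac{\rho\,(A-1)(\rho A-s^2)}{(A-\rho)(A-s^2)}=C_1+\frac{C_2}{A-s^2},
\]
where $C_1$ and $C_2$ do not depend on $\xi$. This holds for infinitely many $A$. Clearing denominators and setting $A=\rho$ gives $\rho(\rho-1)(\rho^2-s^2)=0$. Thus $s$ is a primitive root of unity of order $3$ or $4$. But then $\gamma_6$ or $\gamma_4$ vanishes identically, contrary to the hypothesis.
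\end{proof}

\subsection{The complex Racah systems}
We can now assemble these results.

\begin{theorem}\label{thm:complex}
Let $R$ be a Racah system whose $2\times2$ matrices have no zero entry. Assume one of the following:
\begin{enumerate}
\item[(a)] some positive multiple of $\delta$ is a label;
\item[(b)] the entries $R^n_{n-1,0}$ and $R^n_{n,1}$ never vanish.
\end{enumerate}
Then $R$ is equivalent to $R_\psi$ for an admissible sine function $\psi$. Up to row and column factors, its matrices are therefore those of the $q$-Racah, Racah, Bannai-Ito or Krawtchouk polynomials of section 1.3. The Krawtchouk case does not occur under \textup{(a)}.

Conversely, every $R_\psi$ satisfies \textup{(b)} and has no zero entry at level $1$. Two systems $R_\psi$ and $R_{\psi'}$ are equivalent exactly when $\psi'$ is a constant multiple of $r\psi$ for a character $r$ with $r(\delta)=1$.
\end{theorem}

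\begin{proof}
By Proposition \ref{prop:one}, we may assume \eqref{standard}. We claim that no $\gamma_n$ vanishes identically. If one did, the identity $\gamma_n(\lambda+\delta)-\gamma_n(\lambda)=\psi(\lambda+n\delta)-\psi(\lambda)$ would show that $\psi$ vanishes at all multiples of $n\delta$. Under (a), one of these is a label, so this is impossible. Class (iv) is excluded under (a) for the same reason. Under (b), formula \eqref{KY} and induction on $n$ show that $\gamma_n$ has no zero on $\Lambda$.

By Lemma \ref{lem:base}, $\psi$ is admissible, so no $\gamma_n$ has a zero on $\Lambda$. Lemmas \ref{lem:columns} and \ref{lem:unique} show that $R$ and $R_\psi$ differ by a gauge transformation, and \eqref{RP} identifies the matrices. That $R_\psi$ satisfies (b) follows from \eqref{columns}.

If $\psi'$ is proportional to $r\psi$ with $r(\delta)=1$, then \eqref{character} turns the level $1$ of $R_\psi$ into that of $R_{\psi'}$, and the two systems are equivalent by Lemma \ref{lem:unique}. Conversely, the ratio $R^n_{1,1}R^n_{0,0}/(R^n_{1,0}R^n_{0,1})$ is unchanged by equivalence. By \eqref{columns} it equals
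\[
1-\frac{\psi(\lambda+\mu+\nu)}{D(\lambda,\mu,\nu)\,\gamma_n(\lambda+\mu+\nu)} .
\]
For $n=1$ it determines $D$, which determines $\psi$ up to a constant and a character $r$. For $n=2$ it then forces $r(\delta)=1$.
\end{proof}

\section{The unitary Racah problem}

We now take $X=\R$, $\Lambda=(0,\infty)$ and $\delta=1$, and we drop all assumptions on the zeros of the matrices.

\subsection{The unitary addition rules}
Let $q\in[-1,1]$ be non-zero, and write $|q|=e^{-\tau}$. Put $[\lambda]=\sinh\tau\lambda$ if $\tau>0$ and $[\lambda]=\lambda$ if $\tau=0$. Put $\theta(\lambda)=1$ if $q>0$ and $\theta(\lambda)=e^{i\pi\lambda}$ if $q<0$. The function $\psi_q(\lambda)=\theta(\lambda)[\lambda]$ is admissible, with $\chi^\pm(\lambda)=\theta(\lambda)|q|^{\pm\lambda}$.

The system $R_{\psi_q}$ is unitary in a suitable gauge. Indeed, let $\epsilon$ be the sign of $q$ and require that $F^\dagger=\epsilon E(K^+)^{-1}$. This is compatible with \eqref{coproduct}, because $(K^-)^\dagger=(K^+)^{-1}$. It defines an inner product on $V_\lambda$, because
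\[
\frac{\|v_k\|^2}{\|v_{k-1}\|^2}=|q|^{-\lambda-k}\bigl([\lambda+k-1]+\epsilon[\lambda+k-2]+\cdots+\epsilon^{k-1}[\lambda]\bigr)>0 .
\]
The $t_n$ can then be scaled to isometries with orthogonal ranges.

There is also the unitary system $R^n_{k,l}=\delta_{k+l,n}$. We call a matrix \emph{anti-diagonal} if its entries vanish for $k+l\neq n$.

\subsection{The $2\times2$ matrices}
The next lemma is stated for an arbitrary step $\delta>0$, since it will be applied to higher levels too.

\begin{lemma}\label{lem:dichotomy}
Let unitary matrices $R^0$ and $R^1$ satisfy the pentagon equations of levels $0$ and $1$, with $\Lambda=(0,\infty)$ and $\delta>0$. Then one of the following holds.
\begin{enumerate}
\item All the $R^1$ are anti-diagonal.
\item No entry of any $R^1$ vanishes. For some $\tau\geqslant0$, the function $\psi$ of Proposition \ref{prop:one} is proportional to $[\lambda]$ times a character, and
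\begin{equation}\label{moduli}
|b|^2=|c|^2=D=\frac{[\lambda+\mu+\nu][\mu]}{[\lambda+\mu][\mu+\nu]},\qquad|a|^2=|d|^2=1-D=\frac{[\lambda][\nu]}{[\lambda+\mu][\mu+\nu]} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Unitarity gives $|a|=|d|$, $|b|=|c|$ and $|a|^2+|b|^2=1$. The $u_i$ are phases.

Suppose that $c(\lambda,\mu,\nu)=0$. By \eqref{e1} and \eqref{e5}, $|a(\lambda',\mu,\nu')|=1$ for all $\lambda'\geqslant\lambda$ and $\nu'\geqslant\nu$. By \eqref{e3}, the same is true with $\mu$ replaced by any multiple $j\mu$. Any label $\mu'$ is smaller than such a multiple, so \eqref{e3} also gives $|a(\lambda,\mu',\nu')|=1$ for all large $\nu'$. Apply \eqref{e9} to the labels $(\lambda,\lambda,\nu',\xi)$, taking first $\nu'$ and then $\xi$ large. We have $c_4=0$ and $|d_4|=|d_0|=1$, a contradiction. Hence $b$ and $c$ never vanish.

By \eqref{e2} and \eqref{e4}, whether $a$ vanishes depends only on the middle label. By \eqref{e3}, $a$ is non-zero at $\mu+\nu$ exactly when it is non-zero at both $\mu$ and $\nu$. Any two labels are each smaller than a multiple of the other, so $a$ vanishes everywhere or nowhere.

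In the second case, Proposition \ref{prop:one} applies. The quantity $bc/(bc-ad)$ is unchanged by equivalence. It equals $|b|^2$ in the unitary gauge and \eqref{D} in the gauge \eqref{standard}. Thus $0<D<1$.

If $\psi$ is multiplicative, let $A=\chi^+/\chi^-$. Then $1-D(\lambda,\lambda,\lambda)=A(\lambda)/(1+A(\lambda))^2$, so $A(\lambda)+A(\lambda)^{-1}$ is real and greater than $-1$. This holds for all multiples of $\lambda$, and $A(\lambda)\neq1$, so $A(\lambda)$ is not on the unit circle and must be positive. We put $L=\log A$. If $\psi$ is additive, then $1-D(\lambda,\lambda,\nu)=\ell(\nu)/(2\ell(\lambda+\nu))$ is real, so a non-zero multiple $L$ of $\ell$ is real.

In both cases $L$ is additive and has no zero on $\Lambda$, and $1-D$ has the sign of $L(\lambda)L(\nu)L(\lambda+\mu)L(\mu+\nu)$. Taking for $\mu$ a large multiple of $\lambda$, we find $L(\lambda)L(\nu)>0$. An additive function of constant sign on $(0,\infty)$ is linear, and \eqref{moduli} follows.
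\end{proof}

\subsection{The anti-diagonal case}

\begin{lemma}\label{lem:anti}
If the $2\times2$ matrices of a unitary Racah system are anti-diagonal, then all its matrices are anti-diagonal.
\end{lemma}

\begin{proof}
Let $N\geqslant2$ and assume that all levels below $N$ are anti-diagonal. Recall that every label is a sum of two labels.

For $0<k<N$, consider the instances $(k,0,N-k\,|\,N-j,j-i,i)$. If $j\neq N-k$, the left side is zero for every $i$, and the right side is $R^N_{k,j}(\lambda,\mu+\nu,\xi)R^j_{0,i}(\mu,\nu,\xi)$ times a phase. The first row of $R^j$ is non-zero, so $R^N_{k,j}=0$. The rows $1,\dots,N-1$ of $R^N$ are thus anti-diagonal. By unitarity, the rows $0$ and $N$ are supported in the columns $0$ and $N$.

The four corner entries of $R^N$ therefore form a unitary matrix. It satisfies the equations of level $1$ with step $\delta=N$. By Lemma \ref{lem:dichotomy}, it is enough to show that its entries cannot be given by \eqref{moduli}. Suppose that they are, and write $U=R^{N+1}$.

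Consider the instances $(N,0,1\,|\,N+1-j,j-i,i)$ with $j\leqslant N$. Their right side is a phase times
\[
R^N_{N,0}(\lambda,\mu,\nu)\,U_{N,j}(\lambda,\mu+\nu,\xi)\,R^j_{0,i}(\mu,\nu,\xi).
\]
Their left side is zero unless $i=j=1$, in which case it is a phase times $R^N_{N,0}(\lambda,\mu,\nu+\xi+1)$. Since $D(\lambda,\mu,\nu+\xi+1)=D(\lambda,\mu,\nu)D(\lambda,\mu+\nu,\xi+1)$, the row $N$ of $U$ has only the two entries
\[
|U_{N,1}|^2=D(\lambda,\mu,\nu+1),\qquad|U_{N,N+1}|^2=1-D(\lambda,\mu,\nu+1).
\]
The same argument for the reflected system shows that the column $N$ of $U$ has only the two entries
\[
|U_{1,N}|^2=D(\lambda+1,\mu,\nu),\qquad|U_{N+1,N}|^2=1-D(\lambda+1,\mu,\nu).
\]

Now take the instance $(N,1,0\,|\,0,1,N)$. Its left side is zero because $N\geqslant2$. On the right side only the terms $m=1$ and $m=N+1$ remain, and they must have the same modulus:
\begin{multline*}
D(\lambda,\mu,\nu+1)\,\bigl(1-D(\lambda,\mu+\nu+1,\xi)\bigr)\,D(\mu+1,\nu,\xi)\\
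=\bigl(1-D(\lambda,\mu,\nu+1)\bigr)\bigl(1-D(\mu+1,\nu,\xi)\bigr).
\end{multline*}
By \eqref{moduli}, this simplifies to $[\mu][\nu]=[\mu+1][\nu+1]$. That is false, since $[\lambda]$ is positive and increasing on $\Lambda$.
\end{proof}

\subsection{The unitary Racah systems}

\begin{theorem}\label{thm:unitary}
Let $R$ be a unitary Racah system for the series $V_\lambda\otimes V_\mu=\bigoplus_{n\geqslant0}V_{\lambda+\mu+n}$, with $\lambda,\mu>0$. Then either all its matrices are anti-diagonal, or $R$ is equivalent to $R_{\psi_q}$ for a unique non-zero $q\in[-1,1]$.

In the second case, each $R^n(\lambda,\mu,\nu)$ is, up to phases of its rows and columns, the orthonormalized matrix of
\begin{itemize}
\item the $q$-Racah polynomials \eqref{qRacah} with $(A,B,C)=(|q|^{2\lambda},|q|^{2\mu},|q|^{2\nu})$, if $|q|<1$;
\item the Racah polynomials \eqref{limit} with $\ell(\lambda)=2\lambda$, if $q=1$;
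\item the Bannai-Ito polynomials \eqref{limit} with $\ell(\lambda)=2\lambda$, if $q=-1$.
\end{itemize}
All these cases occur.
\end{theorem}

\begin{proof}
Suppose that not all the matrices are anti-diagonal. By Lemmas \ref{lem:dichotomy} and \ref{lem:anti}, the $2\times2$ matrices have no zero entry. Since $\delta$ is a label, Theorem \ref{thm:complex} shows that $R$ is equivalent to $R_\psi$ with $\psi$ admissible. By Lemma \ref{lem:dichotomy}, $\psi$ is proportional to $r(\lambda)[\lambda]$ for a character $r$, so that $\chi^\pm(\lambda)=r(\lambda)e^{\mp\tau\lambda}$. Admissibility gives $r(1)=\pm1$. Put $q=r(1)e^{-\tau}$. Then $r/\theta$ is a character that is trivial at $1$, and $R$ is equivalent to $R_{\psi_q}$. The last assertion of Theorem \ref{thm:complex} shows that $q$ is unique, and section 5.1 shows that all cases occur.

Finally, if $U$ and $D_1UD_2$ are unitary with $D_1,D_2$ diagonal, then $|D_1|^2U=U|D_2|^{-2}$. When the first row and column of $U$ have no zero entry, $|D_1|$ and $|D_2|$ are scalars. Hence the row and column factors relating $R$ to the unitary form of $R_{\psi_q}$ can be taken to be phases.
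\end{proof}

\section*{Conclusion: the hidden symmetry algebra}

We have shown that the Clebsch-Gordan series of a discrete series and the pentagon equation leave a single parameter $q$ free in the unitary Racah problem. The coefficients found for $su(1,1)$, for its quantum deformation, for $osp_q(1|2)$ and for $sl_{-1}(2)$ are therefore all the unitary ones, apart from the anti-diagonal solutions. For any other addition rule with this series, $|q|$ can be read from one $2\times2$ Racah matrix and the sign of $q$ from one $3\times3$ matrix.

The duality of the polynomials was not assumed, and it now follows. In any system covered by Theorem \ref{thm:complex}, consider the operator with eigenvalues $\gamma_k(\lambda+\mu)$ on the basis $(t_k\otimes1)t_{n-k}$ and the operator with eigenvalues $\gamma_l(\mu+\nu)$ on the basis $(1\otimes t_l)t_{n-l}$. By \eqref{RP} and the recurrence and difference equations of the polynomials, each is tridiagonal in the eigenbasis of the other. These two operators play the role of the intermediate Casimir operators. The Askey-Wilson, Racah and Bannai-Ito algebras thus act as hidden symmetry algebras even when no underlying algebra is known.

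Some cases are not covered. We have not classified the phases of the anti-diagonal solutions, nor the non-unitary solutions with a zero in a $2\times2$ matrix. Nor have we treated the systems in which some $\gamma_n$ vanishes identically. These can arise only when no positive multiple of $\delta$ is a label, and they are related to roots of unity. The two exceptional values of $s$ met in the proof of Lemma \ref{lem:base} belong to this last situation. It would be interesting to know whether they lead to new solutions for truncated Clebsch-Gordan series.

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and J. Wilson, \emph{A set of orthogonal polynomials that generalize the Racah coefficients or $6-j$ symbols}, SIAM J. Math. Anal. \textbf{10} (1979), 1008--1016.

\bibitem{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{Bie} L. C. Biedenharn, \emph{An identity satisfied by the Racah coefficients}, J. Math. and Phys. \textbf{31} (1953), 287--293.

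\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological Algebra}, Princeton University Press, 1956.

\bibitem{CEM} D. Copeland and C. Edie-Michell, \emph{Classification of pivotal tensor categories with fusion rules related to $SO(4)$}, arXiv:2112.11633.

\bibitem{CVV} N. Cramp\'e, W. van de Vijver and L. Vinet, \emph{Racah problems for the oscillator algebra, the Lie algebra $\mathfrak{sl}_n$, and multivariate Krawtchouk polynomials}, Ann. Henri Poincar\'e \textbf{21} (2020), 3939--3971.

\bibitem{Ell} J. P. Elliott, \emph{Theoretical studies in nuclear structure V}, Proc. Roy. Soc. London A \textbf{218} (1953), 345--370.

\bibitem{FK} J. Fr\"ohlich and T. Kerler, \emph{Quantum Groups, Quantum Categories and Quantum Field Theory}, Lecture Notes in Mathematics 1542, Springer, 1993.

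\bibitem{GVZ} V. X. Genest, L. Vinet and A. Zhedanov, \emph{The Bannai-Ito polynomials as Racah coefficients of the $sl_{-1}(2)$ algebra}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1545--1560.

\bibitem{GVZq} V. X. Genest, L. Vinet and A. Zhedanov, \emph{The quantum superalgebra $\mathfrak{osp}_q(1|2)$ and a $q$-generalization of the Bannai-Ito polynomials}, Comm. Math. Phys. \textbf{344} (2016), 465--481.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Tensor structures arising from affine Lie algebras IV}, J. Amer. Math. Soc. \textbf{7} (1994), 383--453.

\bibitem{KW} D. Kazhdan and H. Wenzl, \emph{Reconstructing monoidal categories}, I. M. Gel'fand Seminar, Adv. Soviet Math. 16, Amer. Math. Soc., 1993, 111--136.

\bibitem{KR} A. N. Kirillov and N. Yu. Reshetikhin, \emph{Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, Infinite-dimensional Lie algebras and groups, World Scientific, 1989, 285--339.

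\bibitem{KV} H. T. Koelink and J. Van der Jeugt, \emph{Convolutions for orthogonal polynomials from Lie and quantum algebra representations}, SIAM J. Math. Anal. \textbf{29} (1998), 794--822.

\bibitem{Leonard} D. A. Leonard, \emph{Orthogonal polynomials, duality and association schemes}, SIAM J. Math. Anal. \textbf{13} (1982), 656--663.

\bibitem{MW} L. Martirosyan and H. Wenzl, \emph{Reconstruction of tensor categories of type $G_2$}, arXiv:2510.09922.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Symmetric invariant cocycles on the duals of $q$-deformations}, Adv. Math. \textbf{227} (2011), 146--169.

\bibitem{NY} S. Neshveyev and M. Yamashita, \emph{Twisting the $q$-deformations of compact semisimple Lie groups}, arXiv:1305.6949.

\bibitem{Ter} P. Terwilliger, \emph{Two linear transformations each tridiagonal with respect to an eigenbasis of the other}, Linear Algebra Appl. \textbf{330} (2001), 149--203.

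\bibitem{TVZ} S. Tsujimoto, L. Vinet and A. Zhedanov, \emph{From $sl_q(2)$ to a parabosonic Hopf algebra}, SIGMA \textbf{7} (2011), 093.

\bibitem{TW} I. Tuba and H. Wenzl, \emph{On braided tensor categories of type $BCD$}, J. Reine Angew. Math. \textbf{581} (2005), 31--69.

\end{thebibliography}

\end{document}
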